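\documentclass[11pt,leqno]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{euc}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ent}{Ent}

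\begin{document}

\title{Two-sided concentration inequalities for random walks on groups of polynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constants, the tail of the maximal displacement of a random walk from its best deterministic trajectory, on any compactly generated locally compact group of polynomial growth. The step distribution is arbitrary: there is no assumption of moments, symmetry, regularity or non-degeneracy.

For compactly supported measures, the probability of a displacement $r$ before time $n$ is $\exp(-\Theta(I_n(r)))$, where $I_n(r)$ is an explicit minimum of monomials $r^{2j}/n^{2b+1}$. In particular, the exponent $2s/(2s-1)$ in the non-centred inequality of Brieussel, Tessera and Zheng can be replaced by $2s$, which is optimal.

As applications, we show that a centred walk with finite second moment is dominated by a symmetric walk on the real line, also on amenable connected Lie groups and on polycyclic groups, and we find the exact normalisation in the law of iterated logarithm for compactly supported walks with drift.
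\end{abstract}

\section{Introduction}

A random walk is concentrated when it stays close to a deterministic trajectory outside an event of small probability. On the real line, the size of this probability is understood up to constants for general step distributions, at all times and distances \cite{HK,Lat,HM}. The aim of this paper is to obtain such a description on groups of polynomial growth.

Let $G$ be a compactly generated locally compact group of polynomial growth, and $|\cdot|_S$ the word length for a compact symmetric generating set $S$. Let $w_n=X_1\cdots X_n$, where the $X_i$ are independent and distributed according to a Radon probability measure $\mu$. We call $\mu$ \emph{centred} if $\E\chi(X_1)=0$ for every continuous morphism $\chi$ from the closed subgroup generated by its support to $\R$ such that $\chi(X_1)$ is integrable. By Losert \cite{LosII,LosIII}, there is a proper continuous morphism with cocompact image
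\[
\varphi:G\longrightarrow N\rtimes Q_0,
\]
where $N$ is a simply connected nilpotent Lie group and $Q_0$ is a compact group of automorphisms of $N$. We write $s$ for the degree of nilpotency of $N$.

The first concentration results in this setting came from Gaussian heat kernel bounds, due to Hebisch and Saloff-Coste \cite{HS} for symmetric densities and to Alexopoulos \cite{Ale} for centred ones. Brieussel, Tessera and Zheng \cite[Theorem 1.1]{BTZ} recently removed the need for a density. For a compactly supported $\mu$, they proved that $n^{-1/2}\max_{k\le n}|w_k|_S$ is uniformly subgaussian when $\mu$ is centred, and that in general some trajectory $(g_k)$ satisfies
\begin{equation}\label{eq:BTZ}
\Pb\Big(\max_{k\le n}|w_kg_k^{-1}|_S\ge tn^{\frac{2s-1}{2s}}\Big)\le C\exp\Big(-ct^{\frac{2s}{2s-1}}\Big).
\end{equation}
On nilpotent Lie groups there are also asymptotic results. B\'enard and Breuillard \cite{BB} established the central limit theorem for walks with drift, and Baldi and Caramellino \cite{BC} obtained large and moderate deviation principles. Moment bounds for centred processes on these groups appear in the theory of rough paths \cite{FV,Che}.

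Three questions are left open by (\ref{eq:BTZ}): the right scale for a given measure, the right decay in $t$, and the case of unbounded steps. We answer all three.

\subsection{Concentration inequalities for compactly supported measures}

\begin{theorem}\label{thm:compact}
Let $\mu$ be compactly supported. There exist a trajectory $(g_k)$ in $G$, a possibly empty sequence of integers $j_0<j_1<\cdots$ in $[1,s]$, and a constant $C$ with the following properties. Set
\[
I_n(r)=\min_b\frac{r^{2j_b}}{n^{2b+1}}\qquad(\min\emptyset=\infty),
\]
and let $n\ge1$ and $r\ge C$.
\begin{itemize}
\item We have
\[
\Pb\Big(\max_{k\le n}|w_kg_k^{-1}|_S\ge r\Big)\le C\exp\big(-I_n(r)/C\big),
\]
and this probability is zero if $I_n(r)\ge Cn$.
\item If $I_n(r)\le n/C$, then for every $g\in G$,
\[
\Pb\big(|w_ng^{-1}|_S\ge r\big)\ge C^{-1}\exp\big(-CI_n(r)\big).
\]
\end{itemize}
\end{theorem}

The lower bound holds for every $g$, so no other trajectory does better. When the sequence $(j_b)$ is non-empty, the expected maximal displacement has order exactly $n^\beta$ as $n\to\infty$, where
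\begin{equation}\label{eq:beta}
\beta=\max_b\frac{2b+1}{2j_b}.
\end{equation}

We now describe the integers $j_b$. Let $\n$ be the Lie algebra of $N$, with lower central series $\n=\gamma_1\supset\gamma_2\supset\cdots$ and a $Q_0$-invariant Euclidean norm $\|\cdot\|_\eu$. Write $\varphi(X_1)=e^\xi\kappa$ with $\xi\in\n$ and $\kappa\in Q_0$. Let $Q$ be the closed subgroup generated by the support of the law of $\kappa$, let $V\subset\n$ be the space of $Q$-fixed vectors, and let $W=V^\perp$. A \emph{frame} is a pair $(y,v)\in W\times V$. It defines a random vector $\zeta=\zeta_{y,v}\in\n$ by
\begin{equation}\label{eq:zeta}
e^{-y}\varphi(X_1)e^{y}=e^{\zeta}e^{v}\kappa .
\end{equation}
For a compactly supported measure, there is a frame with $\E\zeta=0$. The trajectory $(g_k)$ is then a lift of $e^ye^{kv}e^{-y}$ up to a bounded error. For each $b\ge0$ such that $\ad(v)^b\zeta$ is not almost surely zero,
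\begin{equation}\label{eq:jb}
j_b=\max\{j:\ \ad(v)^b\zeta\in\gamma_j\text{ almost surely}\}.
\end{equation}
The inequality $j_b\ge b+1$ gives the optimal form of (\ref{eq:BTZ}).

\begin{corollary}\label{cor:2s}
Let $\mu$ be compactly supported. There are $c,C>0$ such that for all $t>0$,
\[
\sup_{n\ge1}\Pb\Big(\max_{k\le n}|w_kg_k^{-1}|_S\ge tn^{\frac{2s-1}{2s}}\Big)\le C\exp\big(-ct^{2s}\big).
\]
If $\ad(v)^{s-1}\zeta$ is not almost surely zero, then neither the scale nor the exponent $2s$ can be improved, for any trajectory.
\end{corollary}

For a non-degenerate walk with drift on the Heisenberg group, the tail at scale $n^{3/4}$ is therefore $\exp(-\Theta(t^4))$, where (\ref{eq:BTZ}) gives the bound $C\exp(-ct^{4/3})$. In general, different monomials govern different ranges of $r$, see Remark~\ref{rk:example}.

\subsection{Concentration inequalities for arbitrary measures}

Let $\m_j$ be the orthogonal complement of $\gamma_{j+1}$ in $\gamma_j$, and $\pi_j$ the orthogonal projection onto $\m_j$. A frame defines, for $n,r\ge1$, two norms on $\n$:
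\begin{equation}\label{eq:norms}
\|u\|_r=\max_{1\le j\le s}r^{-j}\|\pi_ju\|_\eu,\qquad
\|u\|_{n,r}=\max_{0\le b<s}n^b\|\ad(v)^bu\|_r .
\end{equation}
For a random variable $a\ge0$, put $\bar a=\min(a,1)$ and
\begin{equation}\label{eq:H}
\begin{aligned}
\lambda_n(a)&=\sup\{\theta\ge0:\ n\log\E\cosh(\theta\bar a)\le\theta\},\\
\cH_n(a)&=\min\big\{1,\ n\Pb(a>1)+e^{-\lambda_n(a)}\big\}.
\end{aligned}
\end{equation}
The first term of the sum accounts for a single large step, and the second for the accumulation of small steps. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\mu$ be any probability measure on $G$. There exist a trajectory $(g_k)$ in $G$, frames $(y^{(n)},v^{(n)})$ and a constant $C$ such that for all $n,r\ge C$,
\[
\frac1C H_n(Cr)\le\inf_{g\in G}\Pb\big(|w_ng^{-1}|_S\ge r\big)\le\Pb\Big(\max_{k\le n}|w_kg_k^{-1}|_S\ge r\Big)\le CH_n(r/C),
\]
where $H_n(r)=\cH_n(\|\zeta\|_{n,r})$ is computed in the frame $(y^{(n)},v^{(n)})$.

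If $\E|X_1|_S^{2s}<\infty$, there is a frame $(y,v)$ with $\E\zeta=0$. Any such frame can be used for all $n$, with $g_k$ a lift of $e^ye^{kv}e^{-y}$ up to a bounded error.
\end{theorem}

Thus the tail is read from the law of one real function of one step. Without moments, the $n$-th frame is obtained by solving $\E\zeta=0$ after discarding a set of steps of probability $O(1/n)$. Our constants depend on $\mu$. We do not address the uniformity in $\mu$ studied in \cite{BTZ}, nor the best constant in the exponent.

The proof rests on the choice of the norm $\|\cdot\|_{n,r}$. The weight filtration of \cite{BB}, used in \cite{BTZ}, rescales time and space by a single parameter, whereas here $n$ and $r$ are independent. In this norm, both the Lie bracket and the operator $n\ad v$ are bounded by constants. The walk in the unit ball is then a controlled perturbation of a martingale, and no induction on $s$ is needed to estimate it. The upper bound follows from an exponential martingale inequality, and the lower bound from a single jump or a change of measure.

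Conjugating the measure to centre it in the abelianisation is an idea of \cite[Lemma 4.3]{BTZ}. We carry it out at all levels of the lower central series. For trivial $Q$ this gives the barycentre of Buser and Karcher \cite[\S8.1]{BK}, see also \cite{Cla}. The use of truncated means and variances to estimate exit times is classical on the line, see Pruitt \cite{Pru}.

\subsection{Finite second moment and extensions by approximately ultrametric subgroups}

Let $(\epsilon_i)$ be independent uniform signs, independent of the walk, and set
\[
\Sigma_n=\sum_{i=1}^n\epsilon_i\,(1+|X_i|_S).
\]

\begin{theorem}\label{thm:L2}
Assume $\E|X_1|_S^2<\infty$. There is a constant $C$ such that the following holds for all $n\ge1$ and $x\ge1$.
\begin{itemize}
\item If $\mu$ is centred, then
\begin{equation}\label{eq:dom}
\Pb\Big(\max_{k\le n}|w_k|_S\ge Cx\Big)\le C\,\Pb(|\Sigma_n|\ge x).
\end{equation}
\item In general, for a trajectory $(g_k)$ depending only on $\mu$,
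\[
\Pb\Big(\max_{k\le n}|w_kg_k^{-1}|_S\ge C\big(x+(n^{s-1}x)^{1/s}\big)\Big)\le C\,\Pb(|\Sigma_n|\ge x).
\]
\end{itemize}
\end{theorem}

In this way the inequalities of Bernstein, Rosenthal and Fuk--Nagaev pass from $\R$ to $G$. The centred statement extends beyond polynomial growth. Following \cite{BTZ}, a compactly generated locally compact group is \emph{polynomial-by-AU} if it has a closed normal subgroup $E$, with quotient of polynomial growth, such that
\[
|u_1\cdots u_n|_S\le C\log n+C\max_i|u_i|_S\qquad\text{for all }u_1,\dots,u_n\in E.
\]
Almost connected amenable Lie groups are of this type. Finitely generated, virtually torsion-free, virtually solvable groups of finite Pr\"ufer rank, among them polycyclic groups, are uniform lattices in groups of this type. See \cite[\S1.3 and \S5.4]{BTZ} for both facts.

\begin{corollary}\label{cor:AU}
Let $G$ be a polynomial-by-AU group or a uniform lattice in one, and let $\mu$ be centred with finite second moment. Then (\ref{eq:dom}) holds. In particular:
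\begin{enumerate}
\item $\E\max_{k\le n}|w_k|_S^2\le Cn$ for all $n$;
\item the family $\big(n^{-1/2}\max_{k\le n}|w_k|_S\big)_n$ is subgaussian if and only if $|X_1|_S$ is subgaussian;
\item $\limsup_n|w_n|_S/\sqrt{n\log\log n}<\infty$ almost surely.
\end{enumerate}
\end{corollary}

For compactly supported measures the three conclusions are due to \cite{BTZ}, after earlier work of Thompson \cite{Tho}. For symmetric measures with finite second moment on polycyclic groups, diffusivity was shown by Peres and Zheng \cite{PZ}.

\subsection{Law of iterated logarithm}

For compactly supported walks with drift, \cite[\S1.4]{BTZ} gives the almost sure upper bound $O((n\log\log n)^{(2s-1)/(2s)})$. Laws of iterated logarithm with the diffusive normalisation on nilpotent groups and covering graphs are proved in \cite{CD,Nam}. We obtain the exact normalisation in general.

\begin{theorem}\label{thm:LIL}
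In the setting of Theorem~\ref{thm:compact}, assume that $(j_b)$ is non-empty. Let $j$ be the least $j_b$ at which the maximum (\ref{eq:beta}) is attained. Then
\[
\limsup_{n\to\infty}\frac{|w_ng_n^{-1}|_S}{n^\beta(\log\log n)^{1/(2j)}}
\]
is almost surely equal to a constant in $(0,\infty)$.
\end{theorem}

\section{Review of real tail estimates}

Throughout, $c$ and $C$ are positive constants which may change from line to line. They may depend on $G$, $S$, $\varphi$ and $\mu$, but not on $n$ or $r$. They do not depend on the frame, unless a frame has been fixed for all $n$.

For a random variable $a\ge0$, let $\sigma_n(a)=n\E\bar a^2$. The function $\psi(\theta)=n\log\E\cosh(\theta\bar a)$ is convex and vanishes at $0$. Hence $\psi(\theta)\le\theta$ for all finite $\theta\in[0,\lambda_n(a)]$, with equality at $\lambda_n(a)$ if this number is finite. Also $\cH_n(a)$ is non-decreasing in $a$.

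\begin{lemma}\label{lem:H}
Write $\sigma=\sigma_n(a)$ and $\lambda=\lambda_n(a)$.
\begin{enumerate}
\item We have $\lambda\ge\log(1/\sigma)$ and $\cH_n(a)\le2\sigma$.
\item If $\sigma\ge t$ and $nt\ge8$, then $\lambda\le4/t$, so that $\cH_n(a)\ge e^{-4/t}$.
\item If $a\le\alpha\le1$ almost surely, then $\lambda\ge2/(n\alpha^2)$. If moreover $n\alpha\le1$, then $\lambda=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from $\psi(\theta)\le\sigma(\cosh\theta-1)\le\sigma\theta e^\theta$ and $n\Pb(a>1)\le\sigma$. For the second, $\psi(4/t)\ge n\log(1+8/(nt))\ge(8\log2)/t>4/t$. For the third, use $\log\cosh x\le\min(x^2/2,x)$ for $x\ge0$.
\end{proof}

We shall use three standard facts. The first follows from Jensen's inequality with an independent copy $\Delta'$ of $\Delta$, and from $\cosh(\Delta-\Delta')\le\frac12(\cosh2\Delta+\cosh2\Delta')$.

\begin{fact}\label{fact:sym}
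A bounded real random variable $\Delta$ satisfies $\E e^{\Delta-\E\Delta}\le\E\cosh(2\Delta)$.
\end{fact}

The second is the monotonicity of the relative entropy $\Ent(\Pb'|\Pb)=\E'\log(d\Pb'/d\Pb)$, applied to a partition into two events.

\begin{fact}\label{fact:ent}
If $\Pb'(A)\ge1/2$, then $\Pb(A)\ge\frac14\exp(-2\Ent(\Pb'|\Pb))$.
\end{fact}

The third collects L\'evy's inequality, the contraction principle \cite[Proposition 2.3 and Theorem 4.4]{LT}, and the Paley--Zygmund inequality, applied conditionally on the $L_i$.

\begin{fact}\label{fact:rad}
Let $\Sigma=\sum_{i\le n}\epsilon_iL_i$, where the random variables $L_i\ge1$ and $L_i'\in[0,L_i]$ are independent of the signs. Then $\Pb(\max_iL_i\ge x)$ and $\Pb(|\sum_i\epsilon_iL_i'|\ge x)$ are both at most $2\Pb(|\Sigma|\ge x)$. Moreover $\Pb(|\Sigma|\ge\sqrt n/2)\ge3/16$.
\end{fact}

\section{Norms and frames on nilpotent Lie groups}

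\subsection{Norms adapted to the drift}

We write $u*u'=\log(e^ue^{u'})$, and $qu$ for the action of $q\in Q$ on $u\in\n$. If $v\in V$, this action commutes with $\ad v$ and with each $\pi_j$.

\begin{lemma}\label{lem:norm}
Let $v\in V$ and $n,r\ge1$.
\begin{enumerate}
\item The norms (\ref{eq:norms}) are $Q$-invariant, and $\|qu-u\|_{n,r}\le\|q-1\|\,\|u\|_{n,r}$, where $\|q-1\|$ is the Euclidean operator norm.
\item For $K\ge1$, we have $K^{-s}\|u\|_{n,r}\le\|u\|_{n,Kr}\le K^{-1}\|u\|_{n,r}$.
\item For $\|\cdot\|_{n,r}$, the operator $n\ad v$ has norm at most $1$. Thus $e^{t\ad v}$ has norm at most $e^{|t|/n}$.
\item Let $\|\cdot\|$ be either of the norms (\ref{eq:norms}). For $\|z\|,\|u\|\le1$,
\begin{equation}\label{eq:BCH}
z*u=z+u+\Theta(z)u+R(z,u),
\end{equation}
where $\Theta(z)$ is linear, $\|\Theta(z)u\|\le C\|z\|\|u\|$ and $\|R(z,u)\|\le C\|u\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
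The first three points are immediate from the definitions and $\ad(v)^s=0$. Since $\pi_j[\m_i,\m_{i'}]=0$ for $j<i+i'$ and $r\ge1$, we have $\|[u,u']\|_r\le C\|u\|_r\|u'\|_r$. The Leibniz rule for the derivation $n\ad v$ gives the same inequality for $\|\cdot\|_{n,r}$, with a constant independent of $v$. In the Baker--Campbell--Hausdorff formula, let $\Theta(z)u$ be the sum of the brackets containing $u$ once, and $R(z,u)$ the sum of the other brackets.
\end{proof}

Recall that, for any norm on $\n$, the unit ball is covered by $(1+2/\eps)^{\dim\n}$ balls of radius $\eps$. Applying this to the dual norm gives a set $\mathcal N$ of at most $5^{\dim\n}$ linear forms of norm at most $1$ such that
\begin{equation}\label{eq:net}
\|z\|\le2\max_{\ell\in\mathcal N}\ell(z)\qquad\text{for all }z\in\n.
\end{equation}

The next lemma says that a step of size $\|u\|_{n,r}$ has a visible effect during a positive fraction of the time.

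\begin{lemma}\label{lem:cones}
There are $c,C>0$ and an open neighbourhood $U$ of $1$ in $Q$ with the following property. Let $v\in V$, $n\ge C$, $r\ge1$ and $|m|\le n$. Then $\n\setminus\{0\}$ is covered by at most $C$ Borel sets $B$, each of which comes with an interval $J\subset\{1,\dots,n\}$ of cardinality at least $cn$ and a linear form $\ell$, such that $|\ell(z)|\le\|e^{m\ad v}z\|_r$ for all $z$, and
\[
\ell\big(qe^{(i-1)\ad v}u\big)\ge c\|u\|_{n,r}\qquad\text{for all }u\in B,\ i\in J,\ q\in U.
\]
\end{lemma}

\begin{proof}
Let $\|u_0\|_{n,r}=1$ and $u_1=e^{m\ad v}u_0$, so that $\|u_1\|_{n,r}\ge1/e$. The polynomial $t\mapsto e^{tn\ad v}u_1$ has degree less than $s$, and one of its coefficients has $\|\cdot\|_r$-norm at least $1/(e\,s!)$. By Lagrange interpolation, $\|e^{t_0n\ad v}u_1\|_r\ge2c$ for some $t_0\in[0,1]$, where $c$ depends only on $s$. Choose a linear form $\ell$ with $|\ell(z)|\le\|e^{m\ad v}z\|_r$ for all $z$ and $\ell(e^{t_0n\ad v}u_0)\ge2c$.

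By Lemma~\ref{lem:norm}, for $t\in[0,1]$ and $\|u\|_{n,r}=1$,
\[
\big|\ell(qe^{tn\ad v}u)-\ell(e^{t_0n\ad v}u_0)\big|\le C\big(\|q-1\|+|t-t_0|+\|u-u_0\|_{n,r}\big).
\]
The right-hand side is at most $c$ when each of the three terms is less than $c/(3C)$. This defines $U$, $J$ and a neighbourhood of $u_0$ in the unit sphere. Boundedly many of these neighbourhoods cover the sphere, and we take for $B$ the cones over them.
\end{proof}

\subsection{Centring at all levels}

We regard $\xi$, $\kappa$ and $\zeta$ as functions on $(G,\mu)$. Let $|u|_\fL=\max_j\|\pi_ju\|_\eu^{1/j}$, so that $|u|_\fL\le r$ if and only if $\|u\|_r\le1$. Let $|\cdot|$ be a word length on $N\rtimes Q_0$. By Guivarc'h \cite{Gui} (see also \cite[Proposition 3.5 and Lemma 5.1]{BTZ}),
\begin{equation}\label{eq:word}
C^{-1}|u|_\fL-C\le|e^uq|\le C|u|_\fL+C,\qquad C^{-1}|g|_S-C\le|\varphi(g)|\le C|g|_S
\end{equation}
for $u\in\n$, $q\in Q_0$ and $g\in G$. In particular, for each fixed frame,
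\begin{equation}\label{eq:zetasize}
\|\pi_j\zeta\|_\eu\le C(1+|X_1|_S)^j .
\end{equation}

The operator $1-\E\kappa$ is invertible on $W$. Indeed, if $\E\kappa u=u$, then $\kappa u=u$ almost surely by strict convexity of the norm, so $u\in V$. By continuity, there is $\eps_0>0$ such that $1-\E[\kappa\mid A]$ has an inverse of norm at most $C$ on $W$ whenever $\mu(A)\ge1-\eps_0$.

Put $y_j=\pi_jy\in W$ and $v_j=\pi_jv\in V$. By (\ref{eq:zeta}) we have $\zeta=(-y)*\xi*(\kappa y)*(-v)$, and therefore
\begin{equation}\label{eq:triangular}
\pi_j\zeta=\pi_j\xi-(1-\kappa)y_j-v_j+R_j .
\end{equation}
Here $R_j$ is the projection to $\m_j$ of a universal linear combination of iterated brackets of the vectors $\pi_i\xi$, $y_i$, $\kappa y_i$, $v_i$ with $i<j$. In each bracket the indices sum to at most $j$.

\begin{lemma}\label{lem:bary}
\begin{enumerate}
\item Suppose that $\mu(A)\ge1-\eps_0$ and that $\zeta_{y,v}$ is integrable on $A$ for every frame. Then some frame satisfies $\E[\zeta\one_A]=0$.
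\item If $\E|X_1|_S<\infty$, some frame satisfies $\E\pi_1\zeta=0$, with $v=0$ if $\mu$ is centred.
\item If $n\ge C$ and $r\ge1$, every frame with $\Pb(\|\zeta\|_r>1)\le1/n$ satisfies $|y|_\fL\le Cr$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\mu(A)\ge1-\eps_0$, the map $(y_j,v_j)\mapsto(1-\E[\kappa\mid A])y_j+v_j$ is a bijection from $(W\cap\m_j)\times(V\cap\m_j)$ onto $\m_j$, with inverse of norm at most $C$. By (\ref{eq:triangular}), the equations $\E[\pi_j\zeta\mid A]=0$ can thus be solved for $j=1,\dots,s$ in turn. This proves the first point.

For the second, solve the first equation with $A=G$, and set $y_j=v_j=0$ for $j\ge2$. Then $v$ is the mean of the projection of $\pi_1\xi$ to $V$. This projection is a continuous morphism on $N\rtimes Q$, so its mean vanishes when $\mu$ is centred.

For the third, fix a compact set $\Omega$ with $\mu(\Omega)\ge1-\eps_0/2$, and let $A=\Omega\cap\{\|\zeta\|_r\le1\}$. Then $\mu(A)\ge1-\eps_0$ for $n\ge2/\eps_0$. Suppose that $\|y_i\|_\eu+\|v_i\|_\eu\le Cr^i$ for all $i<j$. On $A$, the vectors $\pi_j\zeta$, $\pi_j\xi$ and $R_j$ then have norm at most $Cr^j$. Averaging (\ref{eq:triangular}) over $A$ gives $\|y_j\|_\eu+\|v_j\|_\eu\le Cr^j$, and we conclude by induction.
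\end{proof}

\begin{notation}
Given a frame, we write $\sigma_{n,r}=\sigma_n(\|\zeta\|_{n,r})$ and $H_n(r)=\cH_n(\|\zeta\|_{n,r})$. Both are non-increasing in $r$. The function $r\mapsto\sigma_{n,r}$ is continuous and tends to $0$ at infinity, by dominated convergence.
\end{notation}

\begin{definition}
A frame is \emph{$M$-balanced at time $n$} if for every $r\ge1$ with $\sigma_{n,r}\le1$,
\[
n\,\big\|\E\big[\zeta\,\one_{\{\|\zeta\|_{n,r}\le1\}}\big]\big\|_{n,r}\le M\sqrt{\sigma_{n,r}} .
\]
\end{definition}

\begin{proposition}\label{prop:balanced}
For every $\mu$ there is $M$ such that, for all large $n$, some frame is $M$-balanced at time $n$. If $\E|X_1|_S^{2s}<\infty$, then there is a frame with $\E\zeta=0$, and any such frame is $M$-balanced at all large times, for some $M$.
\end{proposition}

The difficulty in the first statement is that the right truncation depends on the frame, and the frame on the truncation. We avoid this by finding one truncation which suits all frames.

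\begin{proof}
Let $\mathcal P$ be the space spanned by the functions $\ell(\zeta_{y,v})$, over all frames and all linear forms $\ell$, modulo functions vanishing $\mu$-almost everywhere. These are polynomials of bounded degree in $\xi$ and the matrix entries of $\kappa$. Hence $D=\dim\mathcal P$ is finite. Fix a norm on $\mathcal P$, and let
\[
\mathcal K=\{f\in\mathcal P:\ \mu(|f|>1)\le1/n\}.
\]
By Fatou's lemma, $f\mapsto\mu(|f|>t)$ is lower semicontinuous for each $t$. So $\mathcal K$ is closed, and by compactness there is $\eps>0$ with $\mu(|f|>\eps)>\eps$ for all unit vectors $f$. Thus $\mathcal K$ is compact for $n>1/\eps$. It spans $\mathcal P$, since it contains a non-zero multiple of every non-zero element.

Choose $f_1,\dots,f_D\in\mathcal K$ maximising the absolute value of the determinant. By Cramer's rule, each $f\in\mathcal K$ is a combination of the $f_i$ with coefficients in $[-1,1]$. Let $A=\{\max_i|f_i|\le1\}$. Then $\mu(A^c)\le D/n$, every $f\in\mathcal P$ is essentially bounded on $A$, and $|f|\le D$ almost everywhere on $A$ when $f\in\mathcal K$. For large $n$, Lemma~\ref{lem:bary} provides a frame with $\E[\zeta\one_A]=0$.

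Let $a=\|\zeta\|_{n,r}$ in this frame, and suppose $\sigma=\sigma_{n,r}\le1$. Then $\Pb(a>1)\le\sigma/n\le1/n$. So $\ell(\zeta)\in\mathcal K$ for every form $\ell$ with $|\ell|\le\|\cdot\|_{n,r}$, and hence $a\le D$ almost everywhere on $A$. By the Cauchy--Schwarz inequality,
\[
\|\E[\zeta\one_{a\le1}]\|_{n,r}\le\E[\bar a\one_{A^c}]+\E[a\one_A\one_{a>1}]\le\frac{\sqrt{D\sigma}+D\sigma}{n}.
\]
The frame is therefore $(\sqrt D+D)$-balanced at time $n$.

Now assume $\E|X_1|_S^{2s}<\infty$. By (\ref{eq:zetasize}) and Lemma~\ref{lem:bary}, there is a frame with $\E\zeta=0$. In any such frame, $a$ is a maximum of finitely many variables $t_i\eta_i$. The $t_i$ are numbers of the form $n^br^{-j}$, and the $\eta_i$ are those variables $\|\pi_j\ad(v)^b\zeta\|_\eu$ which are not almost surely zero. The $\eta_i$ are square integrable and do not depend on $n$ or $r$. If $n$ is large and $\sigma\le1$, then $t_i\le1$, since otherwise $\sigma\ge n\E\bar\eta_i^2>1$. Consequently $\sigma\ge nt_i^2\E\bar\eta_i^2\ge cnt_i^2\E\eta_i^2$, and $n\E a^2\le C\sigma$. Finally,
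\[
n\|\E[\zeta\one_{a\le1}]\|_{n,r}=n\|\E[\zeta\one_{a>1}]\|_{n,r}\le n\E a^2\le C\sqrt\sigma.\qedhere
\]
\end{proof}

\section{Concentration for the adapted norm}

\subsection{The recentred walk}

Fix a frame. Let $(\zeta_i,\kappa_i)$ be the values of $(\zeta,\kappa)$ at $X_i$, let $q_i=\kappa_1\cdots\kappa_i$, and let $\cF_i$ be the $\sigma$-algebra generated by $X_1,\dots,X_i$. Set $Z_0=0$ and
\[
Y_i=q_{i-1}e^{(i-1)\ad v}\zeta_i,\qquad Z_k=Y_1*\dots*Y_k,\qquad h_k=e^ye^{kv}e^{-y}.
\]
Since $e^v$ commutes with $Q$, induction on $k$ gives $e^{-y}\varphi(w_k)e^y=e^{Z_k}e^{kv}q_k$. Equivalently,
\begin{equation}\label{eq:recentred}
\varphi(w_k)h_k^{-1}=e^ye^{Z_k}q_ke^{-y}.
\end{equation}
If $\widetilde Z$ is the process built in the same way from $X_{m+1},X_{m+2},\dots$, then
\begin{equation}\label{eq:split}
Z_{m+k}=Z_m*\big(q_me^{m\ad v}\widetilde Z_k\big).
\end{equation}
In this section, constants may also depend on the number $M$.

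\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every $M$ there is $K\ge1$ with the following property. Let $n,r\ge1$, and let $a\ge0$ be a measurable function of the step such that
\[
\|\zeta\|_{n,r}\le a\ \text{ on }\{a\le1\},\qquad\sigma_n(a)\le1,\qquad n\|\E[\zeta\one_{a\le1}]\|_{n,r}\le M.
\]
Then $\Pb\big(\max_{k\le n}\|Z_k\|_{n,Kr}>1\big)\le C\cH_n(a)$.
\end{proposition}

\begin{proof}
Write $a_i=a(X_i)$. Replace each $\zeta_i$ by $\zeta_i\one_{a_i\le1}$, keeping the $\kappa_i$. This changes $(Z_k)_{k\le n}$ with probability at most $n\Pb(a>1)$. Let $K\ge e$ and $\|\cdot\|=\|\cdot\|_{n,Kr}$. By Lemma~\ref{lem:norm}, for $i\le n$,
\[
\|Y_i\|\le\frac{e\bar a_i}{K}\le1,\qquad\big\|\E[Y_i\mid\cF_{i-1}]\big\|\le\frac{eM}{Kn}.
\]
Let $\tau=\inf\{k:\|Z_k\|>1\}$. For $\ell$ in the set $\mathcal N$ of (\ref{eq:net}), put $\Delta_k=\one_{k\le\tau}\,\ell(Z_k-Z_{k-1})$. By (\ref{eq:BCH}) and $\E\bar a^2\le1/n$, there is $C_1\ge1$, independent of $K$, such that
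\[
|\Delta_k|\le\frac{C_1\bar a_k}{K},\qquad\big|\E[\Delta_k\mid\cF_{k-1}]\big|\le\frac{C_1}{Kn}.
\]
Take $K=16C_1$ and let $\Delta_k^0=\Delta_k-\E[\Delta_k\mid\cF_{k-1}]$. For finite $\theta\in[0,\lambda_n(a)]$, Fact~\ref{fact:sym} gives
\[
\E\big[e^{8\theta\Delta_k^0}\mid\cF_{k-1}\big]\le\E\cosh(\theta\bar a)\le e^{\theta/n}.
\]
Hence $\Pb(\sum_{k\le n}\Delta_k^0\ge1/4)\le e^{-2\theta}e^{\theta}=e^{-\theta}$. If $\tau\le n$, then some $\ell\in\mathcal N$ satisfies $\sum_{k\le n}\Delta_k=\ell(Z_\tau)\ge1/2$, so that $\sum_{k\le n}\Delta_k^0\ge1/2-1/16$. Therefore $\Pb(\tau\le n)\le5^{\dim\n}e^{-\lambda_n(a)}$.
\end{proof}

\begin{corollary}\label{cor:small}
For all $M$ and $\eps\in(0,1)$ there is $c_\eps>0$ with the following property. Suppose the frame is $M$-balanced at time $n\ge C$, that $r\ge1/c_\eps$, and that $\sigma_{n,r}\le c_\eps$. Then $|y|_\fL\le\eps r$, and with probability at least $3/4$,
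\[
\|Z_k\|_{n,\eps r}\le1\quad\text{and}\quad\|\zeta_k\|_{n,\eps r}\le1\qquad\text{for all }1\le k\le n.
\]
\end{corollary}

\begin{proof}
Let $K'$ be larger than $K$ and than the constant of Lemma~\ref{lem:bary}(3), and let $r'=\eps r/K'$. For small $c_\eps$, we have $r'\ge1$, and $\sigma_{n,r'}\le(K'/\eps)^{2s}c_\eps$ is as small as we wish. Apply Lemma~\ref{lem:bary}(3) and Proposition~\ref{prop:upper} at radius $r'$, with $a=\|\zeta\|_{n,r'}$, and use Lemma~\ref{lem:H}(1).
\end{proof}

\subsection{The lower bound}

The shift $m$ in the next statement is needed for the law of iterated logarithm.

\begin{proposition}\label{prop:lower}
For every $M$ there is $c_0\in(0,1)$ with the following property. Suppose the frame is $M$-balanced at time $n$, that $n,r\ge1/c_0$, and that $\sigma_{n,r}\le c_0$. Then for $|m|\le n$,
\[
\Pb\big(\|e^{m\ad v}Z_n\|_r\ge c_0\big)\ge c_0H_n(r).
\]
\end{proposition}

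\begin{proof}
Write $\|\cdot\|=\|\cdot\|_{n,r}$, $a=\|\zeta\|$, $a_i=\|\zeta_i\|$, $\sigma=\sigma_{n,r}$, $\lambda=\lambda_n(a)$ and $T=e^{m\ad v}$. Let $\delta>0$ be a small constant and $\eta=\delta^5$. The constants $c,C$ below do not depend on $\delta$. We assume that $\sigma$, $1/n$ and $1/r$ are small enough in terms of $\delta$. Put $p=\Pb(a>\eta)$. Then
\[
np\le\sigma/\eta^2\le1/2,\qquad H_n(r)\le np+e^{-\lambda}.
\]
We distinguish two cases according to which term dominates.

\medskip
\emph{Case 1: $np\ge e^{-\lambda}$.} In Lemma~\ref{lem:cones}, choose $(B,J,\ell)$ with $\Pb(\zeta\in B,\,a>\eta)\ge cp$. For $i\in J$, let $\widetilde Z$ be built from the steps after time $i$. Let $A_i$ be the event that
\[
\zeta_i\in B,\quad a_i>\eta,\quad\max_{k\le n,\,k\ne i}a_k\le\eta^2,\quad\|Z_{i-1}\|\le\eta^2,\quad\|\widetilde Z_{n-i}\|\le\eta^2 .
\]
These events are disjoint. By independence and Corollary~\ref{cor:small} with $\eps=\eta^2$, we have $\Pb(A_i)\ge(3/4)^2cp$.

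By (\ref{eq:split}), $TZ_n=z*TY_i*z'$, where $z=TZ_{i-1}$ and $z'=Tq_ie^{i\ad v}\widetilde Z_{n-i}$. On $A_i$, we have $\|z\|_r,\|z'\|_r\le C\eta^2$, while $Q$-invariance gives
\[
\|TY_i\|_r=\|Te^{(i-1)\ad v}\zeta_i\|_r\ge c\eta.
\]
If $\|TZ_n\|_r\le\eta^2$, then (\ref{eq:BCH}) applied to $TY_i=(-z)*TZ_n*(-z')$ gives $\|TY_i\|_r\le C\eta^2$. This is impossible for small $\delta$. Summing over $i\in J$, we get
\[
\Pb(\|TZ_n\|_r>\eta^2)\ge cnp\ge cH_n(r)/2.
\]

\medskip
\emph{Case 2: $np<e^{-\lambda}$.} Here $\lambda$ is finite, and $\lambda\ge2$ by Lemma~\ref{lem:H}(1). Let $\nu$ be the measure $\mu$ conditioned on $\{a\le\eta\}$, and let $\Gamma=\E_\nu\cosh(\lambda a)\ge1$. We have
\[
e^{\lambda/n}=\E\cosh(\lambda\bar a)\le\Gamma+pe^\lambda\le\Gamma e^{1/n},
\]
so $\log\Gamma\ge\lambda/(2n)$. The convex function $\theta\mapsto\log\E_\nu\cosh(\theta a)$ vanishes at $0$, so its derivative at $\lambda$ is at least $1/(2n)$. That is, $\E_\nu[a\sinh(\lambda a)]\ge\Gamma/(2n)$. In Lemma~\ref{lem:cones}, choose $(B,J,\ell)$ such that
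\[
f=\one_B(\zeta)\sinh(\lambda a)\qquad\text{satisfies}\qquad\E_\nu[af]\ge c\,\Gamma/n.
\]

\emph{The change of measure.} Define $t$ by $t\,\E_\nu[af]=\delta/n$. For small $\delta$ we have $t\le1/(2\Gamma)$, and so $t'=1-t\,\E_\nu f$ lies in $[1/2,1]$. The probability measure $\nu'=(t'+tf)\nu$ has density between $1/2$ and $e^{\lambda a}$ with respect to $\nu$. By Jensen's inequality $\E_\nu\log(t'+tf)\le0$, and therefore
\[
\Ent(\nu'|\nu)\le t\,\E_\nu[f\log(t'+tf)]\le\delta\lambda/n.
\]
Call a time $i$ \emph{tilted} if $i\in J$ and $q_{i-1}\in U$. Let $\Pb'$ be the law of $(X_1,\dots,X_n)$ under which, given $\cF_{i-1}$, the step $X_i$ has law $\nu'$ if $i$ is tilted and $\nu$ otherwise. The chain rule for entropy gives
\begin{equation}\label{eq:cost}
\Ent(\Pb'|\nu^{\otimes n})\le\delta\lambda .
\end{equation}

\emph{Many times are tilted.} A closed subsemigroup of a compact group is a subgroup. So for each $q\in Q$ there is $k\ge1$ with $\Pb(qq_k\in U)>0$. This probability is lower semicontinuous in $q$. By compactness there are $k_0$ and $c_1>0$ such that
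\[
\Pb(qq_k\in U\text{ for some }1\le k\le k_0)\ge2c_1\qquad\text{for all }q\in Q.
\]
Under $\Pb'$, the conditional law of each step dominates $\frac12\mu|_{\{a\le\eta\}}$. Moreover $k_0p\le k_0/n\le c_1$. Hence, given $\cF_{i-1}$, one of $q_i,\dots,q_{i+k_0-1}$ lies in $U$ with $\Pb'$-probability at least $2^{-k_0}c_1$. Cutting $J$ into blocks of length $k_0$, we see that the number of tilted times dominates a binomial variable with at least $cn$ trials and this success probability. For large $n$, there are thus at least $cn$ tilted times with $\Pb'$-probability at least $3/4$.

\emph{The tilted walk moves.} The frame is balanced and $\sigma$ is small, so
\[
\|\E_\nu\zeta\|\le2\Big(\frac{M\sqrt\sigma}{n}+p\Big)\le\frac{\delta^6}{n},\qquad\E_\nu a^2\le\frac{2\sigma}{n}\le\frac{\delta^6}{n}.
\]
Also $\E_{\nu'}\zeta=t'\E_\nu\zeta+t\E_\nu[f\zeta]$, and $\E_{\nu'}a^2\le\E_\nu a^2+\eta t\E_\nu[af]\le2\delta^6/n$. Let $d_i=\E'[Y_i\mid\cF_{i-1}]$. Lemmas~\ref{lem:norm} and~\ref{lem:cones} give $\|Y_i\|\le1$ and
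\begin{equation}\label{eq:tilted}
\|d_i\|\le\frac{C\delta}n,\qquad\ell(d_i)\ge\frac{c\delta}{n}\one_{\{i\text{ tilted}\}}-\frac{C\delta^6}{n},\qquad\E'\big[\|Y_i\|^2\mid\cF_{i-1}\big]\le\frac{C\delta^6}{n}.
\end{equation}
Let $\tau=\inf\{k:\|Z_k\|>1\}$. By (\ref{eq:BCH}), for $k\le n$,
\begin{align*}
Z_{k\wedge\tau}&=\sum_{i\le k\wedge\tau}\big(d_i+\Theta(Z_{i-1})d_i\big)+\mathcal E_k,\\
\mathcal E_k&=\sum_{i\le k\wedge\tau}\big(1+\Theta(Z_{i-1})\big)(Y_i-d_i)+\sum_{i\le k\wedge\tau}R(Z_{i-1},Y_i).
\end{align*}
The first sum in $\mathcal E_k$ is a $\Pb'$-martingale. Doob's $L^2$ inequality, applied to each form in (\ref{eq:net}), and (\ref{eq:tilted}) give $\E'\max_{k\le n}\|\mathcal E_k\|\le C\delta^3$. By Markov's inequality, with $\Pb'$-probability at least $1/2$ we have both $\max_k\|\mathcal E_k\|\le4C\delta^3$ and at least $cn$ tilted times.

On this event, $\|Z_{k\wedge\tau}\|\le C\delta<1$ for all $k\le n$, so $\tau>n$. The terms $\Theta(Z_{i-1})d_i$ then have total norm at most $C\delta^2$. As $|\ell|\le e\|\cdot\|$, for small $\delta$ we obtain
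\[
\|TZ_n\|_r\ge\ell(Z_n)\ge\sum_{i\le n}\ell(d_i)-C\delta^2\ge c\delta-C\delta^2\ge\delta^2 .
\]
Finally, $\mu^{\otimes n}\ge(1-p)^n\nu^{\otimes n}\ge\frac12\nu^{\otimes n}$. Fact~\ref{fact:ent} and (\ref{eq:cost}) give
\[
\Pb(\|TZ_n\|_r\ge\delta^2)\ge\tfrac18e^{-2\delta\lambda}\ge\tfrac18e^{-\lambda}\ge\tfrac1{16}H_n(r).
\]

In both cases, the proposition follows by fixing $\delta$ and then choosing $c_0$ small.
\end{proof}

\section{Concentration in word norms}

The image of $\varphi$ is cocompact. Hence every trajectory in $N\rtimes Q_0$ is at bounded distance from the image of a trajectory in $G$, for the metric $(g,h)\mapsto|gh^{-1}|$. In view of (\ref{eq:word}), it is enough to prove our estimates for the word length and for trajectories of $N\rtimes Q_0$. We omit $\varphi$ from the notation. By (\ref{eq:word}) and (\ref{eq:recentred}),
\begin{equation}\label{eq:compare}
C^{-1}|Z_k|_\fL-C|y|_\fL-C\le|w_kh_k^{-1}|\le C\big(|Z_k|_\fL+|y|_\fL+1\big).
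\end{equation}

\subsection{Arbitrary measures}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large, and take a frame which is $M$-balanced at time $n$, as given by Proposition~\ref{prop:balanced}.

\emph{Upper bound.} We claim that there is $C_0$ such that for all $r\ge1$,
\begin{equation}\label{eq:upperh}
\Pb\Big(\max_{k\le n}|w_kh_k^{-1}|>C_0r\Big)\le C_0H_n(r).
\end{equation}
If $\sigma_{n,r}\le1$, this follows from Proposition~\ref{prop:upper} with $a=\|\zeta\|_{n,r}$, Lemma~\ref{lem:bary}(3) and (\ref{eq:compare}). Otherwise $H_n(r)\ge e^{-4}$ by Lemma~\ref{lem:H}(2), and there is nothing to prove. When the frame does not depend on $n$, we take $g_k=h_k$.

In general, choose $g_k$ and an integer $\rho_k\ge0$ such that $\Pb(|w_kg_k^{-1}|\le\rho_k)\ge2/3$, with $\rho_k$ as small as possible. This trajectory does not depend on $n$. Suppose that $C_0H_n(r)\le1/3$, and let $k\le n$. By (\ref{eq:upperh}) and minimality, $\rho_k\le C_0r$. Two events of probability at least $2/3$ intersect, so $|g_kh_k^{-1}|\le2C_0r$. Consequently
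\[
\Pb\Big(\max_{k\le n}|w_kg_k^{-1}|>3C_0r\Big)\le3C_0H_n(r),
\]
and this inequality is trivial when $C_0H_n(r)>1/3$.

\emph{Lower bound.} Let $\eps$ be small compared with the constant $c_0$ of Proposition~\ref{prop:lower}, and let $\sigma_0=\min(c_0,c_\eps)$. Let $r$ be large, and suppose first that $\sigma_{n,r}\le\sigma_0$. By Proposition~\ref{prop:lower}, $|Z_n|_\fL\ge c_0r$ with probability at least $c_0H_n(r)$. By Corollary~\ref{cor:small}, $|y|_\fL\le\eps r$, and $|Z_n|_\fL\le\eps r$ with probability at least $3/4$. Thus (\ref{eq:compare}) gives a constant $c'>0$ with
\[
\Pb\big(|w_nh_n^{-1}|\ge3c'r\big)\ge c_0H_n(r),\qquad\Pb\big(|w_nh_n^{-1}|\le c'r\big)\ge3/4.
\]
Let $g$ be arbitrary. We have $|w_ng^{-1}|\ge c'r$ on the first event if $|gh_n^{-1}|\le2c'r$, and on the second event otherwise. Hence
\begin{equation}\label{eq:lowerg}
\Pb\big(|w_ng^{-1}|\ge c'r\big)\ge cH_n(r).
\end{equation}
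If $\sigma_{n,r}>\sigma_0$, choose $r'>r$ with $\sigma_{n,r'}=\sigma_0$. For $n\ge8/\sigma_0$, Lemma~\ref{lem:H}(2) gives $H_n(r')\ge e^{-4/\sigma_0}$. Applying (\ref{eq:lowerg}) at $r'$ shows that it also holds at $r$, with a smaller constant $c$.
\end{proof}

\begin{remark}
The theorem also holds for $|g_k^{-1}w_k|_S$, with a suitable trajectory. Indeed, $h_k^{-1}w_k$ is given by (\ref{eq:recentred}) with $e^{-k\ad v}Z_k$ in place of $Z_k$. The proof above applies, using Lemma~\ref{lem:norm}(3) and the case $m=-n$ of Proposition~\ref{prop:lower}.
\end{remark}

\subsection{Compactly supported measures}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Fix a frame with $\E\zeta=0$, and define $j_b$ by (\ref{eq:jb}). The sequence is increasing because $[v,\gamma_j]\subset\gamma_{j+1}$. If it is empty, then $\zeta=0$ almost surely and $w_kh_k^{-1}$ is bounded. Otherwise, for $r\ge1$, put
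\[
\alpha=\max_bn^br^{-j_b},\qquad\text{so that}\qquad I:=I_n(r)=\frac1{n\alpha^2}.
\]
The vector $\zeta$ is bounded, and $\pi_j\ad(v)^b\zeta$ vanishes almost surely for $j<j_b$ but not for $j=j_b$. Hence $a=\|\zeta\|_{n,r}$ satisfies
\[
a\le C_1\alpha\ \text{ almost surely},\qquad\Pb(a\ge c\alpha)\ge c.
\]
If $C_1\alpha\le1$, Lemma~\ref{lem:H}(3) gives $H_n(r)\le e^{-2I/C_1^2}$, and $H_n(r)=0$ when $I\ge C_1^2n$. If $C_1\alpha>1$, then $I\le C_1^2$. In the other direction, $\sigma_{n,r}\ge c\min(1/I,1)$, and Lemma~\ref{lem:H}(2) applies when $n$ is large and $I\le cn$. Altogether, for large $n$,
\begin{equation}\label{eq:HI}
H_n(r)\le Ce^{-cI},\qquad H_n(r)=0\ \text{ if }I\ge Cn,\qquad H_n(r)\ge ce^{-CI}\ \text{ if }I\le cn.
\end{equation}
Multiplying $r$ by a constant changes $I_n(r)$ by a bounded factor, so Theorem~\ref{thm:main} gives the result for large $n$. For the finitely many remaining $n$ the displacement is bounded. Enlarging $C$ then makes the first point trivial and the second vacuous.
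\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2s}]
We may assume that $t$ is large. Let $r=tn^{(2s-1)/(2s)}$. Since $b+1\le j_b\le s$,
\[
I_n(r)\ge n\min_{1\le i\le s}(r/n)^{2i}.
\]
For $r\le n$, the right-hand side is $n(r/n)^{2s}=t^{2s}$. For $n\le r\le Cn$, it is at least $n\ge(t/C)^{2s}$. For $r\ge Cn$, it is at least $Cn$, and the probability vanishes.

If $\ad(v)^{s-1}\zeta$ is not almost surely zero, then $j_{s-1}=s$ and $I_n(r)\le t^{2s}$. For each fixed $t$ and all large $n$, the second point of Theorem~\ref{thm:compact} then gives the lower bound $C^{-1}\exp(-Ct^{2s})$.
\end{proof}

\begin{remark}\label{rk:example}
Several regimes can occur, even for non-degenerate measures. Let $\mathfrak f$ be the free $4$-step nilpotent Lie algebra on $x_i,x_i'$ for $0\le i\le4$. Let $\n=\R v\ltimes\mathfrak f$, where $\ad v$ is the derivation
\[
x_i\mapsto x_i'\quad(0\le i\le4),\qquad x_0'\mapsto[x_1,[x_2,[x_3,x_4]]],\qquad x_i'\mapsto0\quad(i\ge1).
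\]
Give weight $1$ to $v$ and the $x_i$, and weight $2$ to the $x_i'$. Then $\gamma_j$ is spanned by the elements of weight at least $j$, and $s=8$. We have $\ad(v)^2\n\subset\gamma_4$ and $\ad(v)^7=0$, while $\ad(v)^6x_0=24[x_1',[x_2',[x_3',x_4']]]$ has weight $8$.

Take $X_1=e^\zeta e^v$, with $\zeta$ bounded, symmetric, and with support spanning $\n$. Then $(j_b)=(1,2,4,5,6,7,8)$. The displacement has order $n^{13/16}$, where (\ref{eq:BTZ}) gives $n^{15/16}$. The rate $I_n(r)$ equals $r^{16}/n^{13}$ for $r\le n^{5/6}$, and $r^4/n^3$ for $n^{5/6}\le r\le n$.
\end{remark}

\subsection{Measures with finite second moment}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
Let $L_i=1+|X_i|_S$. Fix a frame as in Lemma~\ref{lem:bary}(2), and take $g_k=h_k$. In the centred case $v=0$, so this trajectory is trivial. For bounded $n$, we have $\max_{k\le n}|w_kh_k^{-1}|\le C\max_{i\le n}L_i$, and Fact~\ref{fact:rad} concludes. By the same fact, we may assume that $x\ge\sqrt n/2$, with $n$ large.

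Let $x'=C_1x$ and $a=L_1/x'$. If $C_1$ is large, then $n\E a^2\le1$. Moreover, the lower bound of Theorem~\ref{thm:main}, applied to the walk $\Sigma_n$ on $\R$ with the frame $(0,0)$, gives
\begin{equation}\label{eq:real}
\cH_n(a)\le C\,\Pb(|\Sigma_n|\ge x).
\end{equation}
Put $r_0=x'$ in the centred case, and $r_0=x'+(n^{s-1}x')^{1/s}$ in general. Then $r_0^{b+1}\ge n^bx'$ whenever $\ad(v)^b\ne0$. As $\ad(v)^b\m_i\subset\gamma_{b+i}$, every $u\in\m_i$ satisfies
\[
\|u\|_{n,r_0}\le C\|u\|_\eu\max_{b:\,\ad(v)^b\ne0}n^br_0^{-b-i}\le C\|u\|_\eu\,(x')^{-i}.
\]
By (\ref{eq:zetasize}) and Lemma~\ref{lem:norm}(2), we can choose $r=C_2r_0$ so that $\|\pi_i\zeta\|_{n,r}\le a^i/s$ for all $i$. In particular, $\|\zeta\|_{n,r}\le a$ on $\{a\le1\}$. Since $\E\pi_1\zeta=0$,
\[
\|\E[\zeta\one_{a\le1}]\|_{n,r}\le\frac1s\E[a\one_{a>1}]+\frac1s\sum_{i=2}^s\E[a^i\one_{a\le1}]\le\E a^2\le\frac1n .
\]
Proposition~\ref{prop:upper} with $M=1$, and (\ref{eq:compare}), give $\Pb(\max_{k\le n}|w_kh_k^{-1}|\ge Cr_0)\le C\cH_n(a)$. We conclude by (\ref{eq:real}).
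\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AU}]
A uniform lattice is undistorted, so by Fact~\ref{fact:rad} it is enough to treat a polynomial-by-AU group $G$. We use the geometric argument of \cite{Tho} and \cite[Lemma 5.6]{BTZ}. Let $\pi:G\to G/E$ be the projection. Choose lifts $t_k$ of $\pi(w_k)$ with $|t_k|_S=|\pi(w_k)|_{\pi(S)}$, so that $t_0=1$. Then
\[
w_k=(t_0X_1t_1^{-1})\cdots(t_{k-1}X_kt_k^{-1})\,t_k,
\]
and each factor in parentheses lies in $E$. Hence
\[
\max_{k\le n}|w_k|_S\le C\Big(\log n+\max_{k\le n}|\pi(w_k)|_{\pi(S)}+\max_{i\le n}|X_i|_S\Big).
\]
We may again assume $x\ge\sqrt n/2$, so that $\log n\le2x$. The measure $\pi_*\mu$ is centred, and $|\pi(X_i)|_{\pi(S)}\le|X_i|_S$. So (\ref{eq:dom}) follows from Theorem~\ref{thm:L2} on $G/E$ and Fact~\ref{fact:rad}.

Integrating (\ref{eq:dom}) gives the first point. If $|X_1|_S$ is subgaussian, then so is the family $(\Sigma_n/\sqrt n)_n$, and the converse in the second point is the case $n=1$. For the third point, the Hartman--Wintner theorem shows that, for some $C$, only finitely many of the independent events $\{|\Sigma_{2^{k+1}}-\Sigma_{2^k}|\ge C\sqrt{2^k\log k}\}$ occur, almost surely. Thus $\sum_k\Pb(|\Sigma_{2^k}|\ge C\sqrt{2^k\log k})<\infty$, and we conclude by (\ref{eq:dom}) and the Borel--Cantelli lemma.
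\end{proof}

\subsection{Proof of the law of iterated logarithm}

\begin{proof}[Proof of Theorem~\ref{thm:LIL}]
Let $\rho(n)=n^\beta(\log\log n)^{1/(2j)}$. By the choice of $\beta$ and $j$, we have $I_n(\rho(n))=\log\log n$ for large $n$. Changing finitely many steps multiplies $w_n$ on the left by a fixed element, so the limit superior is constant by Kolmogorov's zero-one law. Since $I_n(Kr)\ge K^2I_n(r)$ for $K\ge1$, Theorem~\ref{thm:compact} and the Borel--Cantelli lemma along powers of $2$ show that it is finite. By (\ref{eq:compare}), almost surely $|Z_n|_\fL\le C\rho(n)$ for large $n$.

To see that it is positive, let $n_k=\Lambda^k$, where $\Lambda\ge2$ is an integer. Put $m=n_{k-1}$, $n=n_k-m\ge n_k/2$ and $r=\eps\rho(n_k)$, with $\eps\in(0,1)$. By (\ref{eq:split}),
\[
Z_{n_k}=Z_m*(q_mu_k),\qquad u_k=e^{m\ad v}\widetilde Z_n,
\]
and the vectors $u_k$ are independent. As $k\to\infty$, we have $I_n(r)\to\infty$, and so $\sigma_{n,r}\le C/I_n(r)\to0$. Also $I_n(r)\le4^s\eps^2\log\log n_k$. By Proposition~\ref{prop:lower} and (\ref{eq:HI}), we can choose $\eps$, independently of $\Lambda$, so that
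\[
\Pb\big(|u_k|_\fL\ge c_0\eps\rho(n_k)\big)\ge c/k\qquad\text{for large }k.
\]
Almost surely, infinitely many of these events occur. On the other hand, $|Z_m|_\fL\le C\Lambda^{-\beta}\rho(n_k)$ for large $k$. If $\Lambda$ is large, then (\ref{eq:word}) and the triangle inequality give $|Z_{n_k}|_\fL\ge c\eps\rho(n_k)$ infinitely often. The theorem follows from (\ref{eq:compare}).
\end{proof}

\end{document}
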